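\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inj}{\operatorname{inj}}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{prop}[lem]{{\sc Proposition}}
\newtheorem{defn}{{\sc Definition}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Reverse Agmon estimates]{Reverse Agmon estimates by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_h$ be eigenfunctions of $-h^2\Delta_g+V$ on a compact manifold, with eigenvalues tending to a regular value $E$ of $V$ and with at least polynomial mass near the caustic $\{V=E\}$. The reverse Agmon estimate of Toth and Wu bounds $u_h$ from below by $e^{-\tau_0d_E/h}$ on annuli in a collar of the caustic. Here $d_E$ is the Agmon distance and $\tau_0\ge1$ is explicit.

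We give a short proof that uses one integration by parts. It yields the optimal constant $1$ in place of $\tau_0$ whenever $d_E$ is smooth in the forbidden part of the collar, hence in all thin collars. In an arbitrary collar it yields $\tau_0$ with a curvature correction. A correction is necessary: we show by an example on $S^2$ that the estimate as originally stated can fail in a wide collar.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed $C^\infty$ Riemannian manifold $(M,g)$, a potential $V\in C^\infty(M;\R)$ and a regular value $E>\min V$. The \emph{caustic} $\Lambda_E=\{V=E\}$ separates the allowed region $\{V\le E\}$ from the forbidden region $\{V>E\}$. Throughout,
\[
(-h^2\Delta_g+V-E(h))u_h=0,\qquad \|u_h\|_{L^2}=1,\qquad E(h)\to E\ \text{ as }h\to0^+ .
\]

\subsection*{Agmon estimates}
Let $d_E$ be the distance to $\Lambda_E$ in the metric $(V-E)_+\,g$, and let $\|u\|_{H^1_h(U)}^2=\int_U(|u|^2+|h\nabla u|^2)$. The Agmon--Lithner estimate \cite[\S3.3]{Hel} is the upper bound
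\begin{equation}\label{agmon}
\|e^{d_E/h}u_h\|_{H^1_h(M)}\le C_\delta\, e^{\delta/h}\qquad\text{for every }\delta>0 .
\end{equation}
We abbreviate $[u]=|u|+|h\nabla u|$. For a Lipschitz function $\phi$, the norms $\|e^{\phi/h}u\|_{H^1_h(U)}$ and $\|e^{\phi/h}[u]\|_{L^2(U)}$ are equivalent uniformly in $h$.

To state lower bounds, fix $r_0<\inj(M,g)/2$ such that $\Lambda_E$ has a Fermi collar $U_E(r_0)=\{|y_n|<r_0\}$. There $g=dy_n^2+g_{y_n}$, with $y_n>0$ on the forbidden side. Put $A(\delta_1,\delta_2)=\{\delta_1<y_n<\delta_2\}$. Toth and Wu \cite{TW} work under two hypotheses.

\begin{defn}\label{control}
The \emph{control assumption} holds if for each $\epsilon>0$ there are $c,N>0$ such that, for all small $h$,
\[
\int_{\{E-\epsilon/2\le V\le E\}}|u_h|^2\,dv_g\ge c\,h^N .
\]
\end{defn}

\begin{defn}\label{mono}
The \emph{monotonicity assumption} holds if $\partial_{y_n}V$ has a positive lower bound on $U_E(r_0)$. We then set
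\[
a=\inf_{A(0,r_0)}\partial_{y_n}V,\qquad b=\sup_{U_E(r_0)}\partial_{y_n}V,\qquad \tau_0=(b/a)^{1/2}.
\]
\end{defn}

Their main result \cite[Theorem 1]{TW} asserts that, under both assumptions, the estimate
\begin{equation}\label{reverse}
\|e^{\tau d_E/h}u_h\|_{H^1_h(A(\delta_1,\delta_2))}\ge C(\epsilon,\delta_1,\delta_2)\,e^{-\beta(\epsilon)/h},\qquad \beta(\epsilon)=O(\epsilon),
\end{equation}
holds with $\tau=\tau_0$ for $0<\delta_1<\delta_2<r_0$, $\epsilon>0$ and $h\le h_0(\epsilon)$. They leave open whether one can take $\tau=1$, which by \eqref{agmon} is the least possible value.

In Theorem \ref{thm1} we prove \eqref{reverse} under the same assumptions,
\begin{itemize}
\item[(a)] with $\tau=1$, if $d_E$ is smooth on $A(0,\delta_2)$. This is automatic when $\delta_2\le r_1$, where $r_1>0$ depends only on $(M,g,V,E)$;
\item[(b)] in all cases, with
\begin{equation}\label{taukappa}
\tau=\tau_\kappa:=\big(1+(\tau_0^2-1)e^{\kappa\delta_2}\big)^{1/2},
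\end{equation}
where $\kappa\ge0$ is any constant such that $\partial_{y_n}g_{y_n}\ge-\kappa g_{y_n}$ on $A(0,\delta_2)$.
\end{itemize}
Thus we obtain the statement of \cite{TW}, or a stronger one, in all collars with $r_0\le r_1$. We also obtain it in collars of any width if $d_E$ is smooth on $A(0,r_0)$ or if $\kappa=0$.

We do not prove the statement with $\tau=\tau_0$ in every collar, because \emph{in that generality it is false}. Theorem \ref{thm2} gives an example that satisfies all the hypotheses above and violates the conclusion.

\begin{rem}
(i) The difficulty lies in the subellipticity computation of \cite[\S2.2.2]{TW}. For a weight $\phi(y_n)$, the conjugated symbol $p_\phi$ satisfies
\[
\{\Re p_\phi,\Im p_\phi\}=2\phi'\big(2\phi'\phi''-\partial_{y_n}V-\partial_{y_n}|\xi'|_y^2\big)\quad\text{on }\{p_\phi=0\}.
\]
The last term is omitted there. It has the unfavourable sign where the hypersurfaces $\{y_n=\text{const}\}$ contract.

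(ii) On $\{p_\phi=0\}$ that term is of the size of $|\nabla\phi|^2-(V-E)$. The idea behind (a) is to use a weight for which this quantity is $O(\epsilon)$ everywhere, so that curvature costs only $O(\epsilon)$.
\end{rem}

The argument of \cite{TW} invokes the subelliptic Carleman estimate. The proof here, which is all of Section \ref{proof}, needs no such theorem and no symbol calculus. We multiply the conjugated equation by one derivative of its solution and integrate. Section \ref{counter} contains the counterexample and plays no part in the proof.

The multiplier goes back to Rellich \cite{Re}. Its use together with an exponential weight is a coordinate-free form of the energy method of Cardoso and Vodev \cite{CV} and Datchev \cite{Da}; compare \eqref{cond} with \cite[(2.1)]{Da}. The placement of the cutoff and the use of the control assumption follow \cite{TW}. A curvature factor like the one in \eqref{taukappa} occurs in the work of Galkowski and Toth on Steklov eigenfunctions \cite{GT}.

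Lower bounds at the exact Agmon rate were proved on an interval by Laurent and L\'eautaud \cite{LL}. Wu \cite{Wu} obtained them for analytic data, when $u_h$ satisfies a Neumann condition on a hypersurface in the forbidden region. Canzani and Toth \cite{CT} give local lower bounds whose rate is linear in the Riemannian distance.

\section{A multiplier estimate in a neighbourhood of the caustic}\label{proof}

\subsection{Agmon distance in the collar}
The lower bound in part (i) below is \cite[Lemma 2.1]{TW}, and part (ii) is a construction of Seifert \cite{Se}. We include both proofs.

\begin{lem}\label{dist}
\textup{(i)} Under the monotonicity assumption,
\[
\tfrac23\sqrt a\,y_n^{3/2}\le d_E\le\tfrac23\sqrt b\,y_n^{3/2}\quad\text{on }A(0,r_0).
\]
\textup{(ii)} On some $A(0,r_1)$ the function $\rho=(\frac32d_E)^{2/3}$ is smooth, and it extends smoothly across $\Lambda_E$ with $d\rho\ne0$.
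\end{lem}

\begin{proof}
(i) We have $ay_n\le V-E\le by_n$. A path to $\Lambda_E$ crosses every intermediate level of $y_n$, which gives the lower bound. The normal geodesic gives the upper bound.

(ii) Let $x(s,y')$ solve $\nabla_s\dot x=\frac12\nabla V$, starting at rest from $y'\in\Lambda_E$. Then $|\dot x|^2=V-E$, so $L=\int_0^s|\dot x|^2$ is the Agmon length of the trajectory. In the variable $s$, the map $x$ is even and $L$ is odd, with
\[
x=y'+\tfrac14s^2\,\nabla V(y')+O(s^4),\qquad L=\tfrac1{12}s^3|\nabla V(y')|^2+O(s^5).
\]
A smooth even function of $s$ is a smooth function of $s^2$ \cite{Wh}. Hence $(s^2,y')$ are smooth coordinates on $\{V\ge E\}$ near $\Lambda_E$, and $(\frac32L)^{2/3}$ is $s^2$ times a smooth positive function. The first variation formula for the action $L=\frac12\int_0^s(|\dot x|^2+V-E)$ gives $\nabla L=\dot x$, so $|\nabla L|^2=V-E$. Therefore no path from $x$ to $\Lambda_E$ has Agmon length less than $L(x)$, and $d_E=L$.
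\end{proof}

\subsection{From local control to a lower bound}
Let $X=\{0\le y_n\le\delta_2\}$. By a \emph{weight} we mean a smooth function $\phi$ near $X$, without critical points, such that $\phi=0$ and $\partial_{y_n}\phi>0$ on $\Lambda_E$. For a weight $\phi$ and a vector field $Y$, put
\[
p=|\nabla\phi|^2-(V-E),\qquad Q(\xi)=2\langle\nabla_\xi Y,\xi\rangle-(\dv Y)|\xi|^2 .
\]

\begin{prop}\label{key}
Let $\phi$ be a weight. Suppose that for some smooth $\mu>0$ the field $Y=\mu\nabla\phi$ satisfies, on $X$,
\begin{equation}\label{cond}
\dv(pY)>0\qquad\text{and}\qquad Q(\xi)>0\ \text{ for }\ 0\ne\xi\perp Y .
\end{equation}
Then, under the control assumption, for every $\epsilon>0$ and all small $h$,
\[
\|e^{\phi/h}[u_h]\|_{L^2(A(\delta_1,\delta_2))}\ge e^{-\epsilon/h}.
\]
\end{prop}

\begin{proof}
Enlarge $X$ by the layer $\{-3\gamma\le\phi\le0\}$ on the allowed side of $\Lambda_E$, with $\gamma\in(0,\epsilon/2)$ so small that \eqref{cond} persists. Take a cutoff $\chi$ supported in the enlarged set and equal to $1$ between $\{\phi=-2\gamma\}$ and $\{y_n=\delta_1\}$. We claim that $v=e^{\phi/h}\chi u_h$ satisfies
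\begin{equation}\label{apriori}
\|v\|_{L^2}\le C\|e^{\phi/h}[u_h]\|_{L^2(\{d\chi\ne0\})}.
\end{equation}

To see this we may treat real and imaginary parts separately, so let $u_h$ be real. With $p_h=p+E(h)-E$, the equation for $v$ is
\begin{gather*}
-h^2\Delta v+2h\langle\nabla\phi,\nabla v\rangle-p_hv=hw,\\
w=-v\Delta\phi-e^{\phi/h}\big(2\langle\nabla\chi,h\nabla u_h\rangle+hu_h\Delta\chi\big).
\end{gather*}
Multiply by $2Yv$ and integrate by parts, using $2vYv=Y(v^2)$ and
\[
2\langle\nabla v,\nabla(Yv)\rangle=2\langle\nabla_{\nabla v}Y,\nabla v\rangle+Y|\nabla v|^2 .
\]
With $\xi=h\nabla v$ the result is
\[
\int\Big(Q(\xi)+\frac{4\langle Y,\xi\rangle^2}{h\mu}+\dv(p_hY)\,v^2\Big)
=2\int w\langle Y,\xi\rangle\le\int\Big(\frac{\langle Y,\xi\rangle^2}{h\mu}+h\mu w^2\Big).
\]
For small $h$, \eqref{cond} and compactness give $Q(\xi)+3\langle Y,\xi\rangle^2/(h\mu)\ge0$ and $\dv(p_hY)\ge c>0$. Hence $\|v\|^2\le Ch\|w\|^2$. Absorbing the term $v\Delta\phi$ on the left proves \eqref{apriori}.

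The control assumption gives $u_h$ polynomial mass in $\{-\gamma\le\phi\le0\}$. Also $\|[u_h]\|_{L^2(M)}=O(1)$, as one sees by pairing the eigenvalue equation with $u_h$. So \eqref{apriori} implies
\[
c\,h^{N/2}e^{-\gamma/h}\le Ce^{-2\gamma/h}+C\|e^{\phi/h}[u_h]\|_{L^2(A(\delta_1,\delta_2))},
\]
and the last norm exceeds $e^{-2\gamma/h}\ge e^{-\epsilon/h}$ for small $h$.
\end{proof}

\subsection{Choice of the weight}
By Proposition \ref{key}, the estimate \eqref{reverse} follows once we have $\phi$ and $Y$ satisfying \eqref{cond}, with $\phi\le\tau d_E+O(\epsilon)$ on $X$. To bound $\phi$ we use $\sqrt{s+c}\le\sqrt s+c/(2\sqrt s)$.

\subsubsection{Smooth Agmon distance}
Suppose that $d_E$ is smooth on $A(0,\delta_2)$, so that $|\nabla d_E|^2=V-E$ there. Decrease $\delta_2$ slightly. By Lemma \ref{dist}(ii), $\rho=(\frac32d_E)^{2/3}$ extends smoothly to a neighbourhood of $X$, and on $X$ we have $d\rho\neq0$ and $V-E=\rho|\nabla\rho|^2$. Set
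\[
\phi=\int_0^\rho\big(s+\epsilon e^{2Ks}\big)^{1/2}\,ds,\qquad Y=e^{-K\rho}\,\nabla\rho .
\]
Then $p=\epsilon e^{2K\rho}|\nabla\rho|^2$ on $X$, and for $\xi\perp Y$,
\begin{align*}
\dv(pY)&=\epsilon e^{K\rho}\big(K|\nabla\rho|^4+\dv(|\nabla\rho|^2\nabla\rho)\big),\\
Q(\xi)&=e^{-K\rho}\big((K|\nabla\rho|^2-\Delta\rho)|\xi|^2+2\operatorname{Hess}\rho(\xi,\xi)\big).
\end{align*}
Thus \eqref{cond} holds for a large $K$ independent of $\epsilon$. Finally, $\phi\le\frac23\rho^{3/2}+O(\epsilon)=d_E+O(\epsilon)$.

\subsubsection{Arbitrary collars}
Let a prime denote $\partial_{y_n}$, write $dv_g=J\,dy_n\,dv_{\Lambda_E}$, and put $K=\kappa+\epsilon$. Set
\[
\phi=\int_0^{y_n}\Big(as+e^{Ks}\big((b-a+\epsilon)s+\epsilon\big)\Big)^{1/2}ds,\qquad Y=J^{-1}e^{-Ky_n}\partial_{y_n}.
\]
On $X$ the function $W=V-E-ay_n$ satisfies $W\ge0$ and $W'\le b-a$. So for $\xi\perp Y$,
\begin{align*}
J\dv(pY)&=(e^{-Ky_n}p)'=b-a+\epsilon-e^{-Ky_n}(W'-KW)\ge\epsilon,\\
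J\,Q(\xi)&=e^{-Ky_n}(g_{y_n}'+Kg_{y_n})(\xi,\xi)\ge\epsilon e^{-Ky_n}|\xi|^2 .
\end{align*}
Moreover $(\phi')^2\le a\tau_\kappa^2\,y_n+O(\epsilon)$, and Lemma \ref{dist}(i) gives $\phi\le\tau_\kappa d_E+O(\epsilon)$.

This completes the proof of the following theorem.

\begin{theo}\label{thm1}
Let $0<\delta_1<\delta_2<r_0$ and let $u_h$ satisfy the control assumption.
\begin{itemize}
\item[(a)] If $d_E$ is smooth on $A(0,\delta_2)$, in particular if $\delta_2\le r_1$, then \eqref{reverse} holds with $\tau=1$.
\item[(b)] Under the monotonicity assumption, \eqref{reverse} holds with $\tau=\tau_\kappa$ as in \eqref{taukappa}.
\end{itemize}
\end{theo}

\section{Counterexample: the constant $\tau_0$ in a wide collar}\label{counter}

In the example, the forbidden region consists of two polar caps of $S^2$ and the collar reaches almost to the poles. We arrange that the low angular Fourier modes of $u_h$ nearly cancel inside the caps. The remaining modes decay rapidly near the poles.

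Below, $\eta>0$ is small and $h$ is small depending on $\eta$. Constants are independent of $\eta$ unless they carry it as a subscript.

\subsection{The surface and the potential}
Use polar coordinates $(r,\theta)$ on $S^2$, $0\le r\le\pi$, and put $t=\frac12-\min(r,\pi-r)$. Fix a cutoff $\zeta(t)\in[0,1]$ equal to $1$ for $t\le0.3$ and to $0$ for $t\ge0.4$. Choose $V_0\in C^\infty(S^2)$, a nondecreasing function of $t$, with $V_0=t$ for $-\frac34\le t\le\frac12-\eta^2$. With $\alpha\in[0,\eta^2]$ to be fixed later, let $E=0$ and
\begin{gather*}
g=dr^2+f^2d\theta^2,\qquad f=(1+\alpha\zeta)^{-1/2}\sin r,\\
B=25\sin^2\theta-10\cos\theta-22,\qquad \sigma=5\eta\,\zeta(t)\cos\theta,\\
V=V_0+\eta^2\zeta f^{-2}B+2\sqrt t\,\partial_t\sigma .
\end{gather*}
The last term of $V$ is supported in $\{0.3\le t\le0.4\}$.

\begin{lem}\label{geom}
Let $r_0=\frac12-\frac14\eta^{3/2}$. Then $0$ is a regular value of $V$, $r_0<\inj(S^2,g)/2$, and $U_E(r_0)$ is a Fermi collar on which
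\[
t=y_n+O(\eta^2),\qquad\partial_{y_n}V=1+O(\eta).
\]
\end{lem}

\begin{proof}
In every $C^k$ norm, $g$ is within $O(\eta^2)$ of the round metric. The set $\{V=0\}$ consists of two regular curves within $O(\eta^2)$ of the circles $\{t=0\}$. By Klingenberg's theorem \cite{Kl}, a metric on $S^2$ with curvature in $(0,2]$ has injectivity radius at least $\pi/\sqrt2$, which exceeds $2r_0$.

By symmetry, consider the northern curve. Parametrize it by $\theta$ and put $s=\frac12-y_n\in[0,1]$. Geodesics depend smoothly on the data, so in the chart $z=re^{i\theta}$ its normal exponential map is $z=se^{i\theta}+O_{C^1}(\eta^2)$. For $s\ge\frac14\eta^{3/2}$, the map $\log s+i\theta\mapsto\log z$ therefore differs from the identity by a periodic function of $C^1$ norm $O(\eta^{1/2})$. Hence the collar is embedded, it lies in the northern hemisphere, and $t=y_n+O(\eta^2)$.

Along a normal geodesic, Clairaut's integral $f^2\dot\theta$ is constant, and it is $O(\eta^2)$ at the start. As $f\ge c\eta^{3/2}$ in the collar, $\dot t^2=1-f^2\dot\theta^2=1-O(\eta)$. Since $V-t=O_{C^1}(\eta)$ there, $\partial_{y_n}V=1+O(\eta)$.
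\end{proof}

So the monotonicity assumption holds. With $S(t)=\frac23t_+^{3/2}$, Lemma \ref{dist}(i) gives
\begin{equation}\label{rates}
\tau_0=1+O(\eta),\qquad d_E=S(t)+O(\eta)\ \text{ on }A(0,r_0).
\end{equation}
Take $\delta_1=\frac12-\frac12\eta^{3/2}$ and $\delta_2=\frac12-\frac13\eta^{3/2}$. Then $A(\delta_1,\delta_2)$ lies in the union $D$ of the two polar discs of radius $\eta^{3/2}$.

\subsection{The eigenfunctions}
For a large integer $m$ let $\hbar=(m+\frac12)^{-1}$ and $h_m=\eta\hbar$. When $h=h_m$, the operator $H=-h^2\Delta_g+V$ separates on the band $\{t<0.3\}$:
\[
H=-h^2(\partial_r^2+\cot r\,\partial_r)+V_0+\frac{\eta^2(1+\alpha)}{\sin^2r}\,T,\qquad T=-\hbar^2\partial_\theta^2+B .
\]
The Whittaker--Hill operator $T$ has a classical invariant subspace \cite{MW,HV}. Indeed,
\[
e^{-5\cos\theta/\hbar}\,T\,(e^{5\cos\theta/\hbar}q)=-\hbar^2q''+10\hbar(q'\sin\theta-mq\cos\theta)-22q .
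\]
The right side preserves the space $\mathcal P_m$ of trigonometric polynomials of degree at most $m$. On $\mathcal P_m$ its first two terms together have $L^2$ operator norm at most $21$. Thus $T$ preserves $e^{5\cos\theta/\hbar}\mathcal P_m$, and its eigenvalues there are at most $-1$.

Let $\Pi$ be the orthogonal projection of $L^2(d\theta)$ onto this subspace, and let $\Pi_+=\mathbf 1_{[0,\infty)}(T)$. Both commute with the Dirichlet realization $H_0$ of $H$ on the band.

\begin{lem}\label{efn}
There are $\alpha\in[0,\eta^2]$ and normalized eigenfunctions $u_h$ of $H$, with $E(h)\to0$, that satisfy the control assumption and, for $h=h_m$ with $m$ large,
\begin{equation}\label{low}
\|\Pi u_h\|_{L^2(\{t<0.25\})}\le2m^6e^{-S(0.2)/h}.
\end{equation}
\end{lem}

\begin{proof}
We first choose $\alpha$. Let $\lambda_j$ be the eigenvalues of $T$, and let $\nu_l(\lambda)$ be the Dirichlet eigenvalues of $-h^2(\partial_r^2+\cot r\,\partial_r)+V_0+\eta^2\lambda/\sin^2r$. The eigenvalues of $H_0$ are the numbers $\nu_l((1+\alpha)\lambda_j)$. By min--max, such a branch is nondecreasing in $\alpha$ if $\lambda_j\ge0$, and it decreases at rate at least $\eta^2$ if $\lambda_j\le-1$. Only branches with $j,l=O_\eta(m)$ ever lie below $1$. Among these, the set of $\alpha$ for which a branch of the first kind comes within $m^{-6}$ of one of the second kind has measure $O_\eta(m^4\cdot m^{-6})$. By the Borel--Cantelli lemma we can fix $\alpha$ so that, for all large $m$, the eigenvalues below $1$ of $H_0|_{\operatorname{ran}\Pi_+}$ and of $H_0|_{\operatorname{ran}\Pi}$ are at least $m^{-6}$ apart.

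Next we choose $u_h$, for every small $h$. Let $x_0\in\Lambda_E$ have $\theta=\pi/2$. Rescale a fixed bump function by $\sqrt h$ to get a normalized $w_h$ supported in $\{V\le0\}$, within $O_\eta(\sqrt h)$ of $x_0$. Then $\|Hw_h\|=O_\eta(\sqrt h)$, so half the mass of $w_h$ is carried by eigenvalues of size $O_\eta(\sqrt h)$. There are $O_\eta(h^{-2})$ of these. Hence one of the corresponding eigenfunctions satisfies
\[
|\langle u_h,w_h\rangle|\ge c_\eta h .
\]
This gives the control assumption with $N=2$.

Now let $h=h_m$. Since $B(\pi/2)=3$, we have $\|(1-\Pi_+)w_h\|\le\|(T-3)^4w_h\|=O_\eta(h^2)$. Let $\chi(t)$ equal $1$ for $t\le0.25$ and be supported in $\{t<0.3\}$. Then
\[
\|\Pi_+\chi u_h\|\ge|\langle u_h,\Pi_+w_h\rangle|\ge c_\eta h/2 .
\]
On the other hand, \eqref{agmon} and \eqref{rates} give
\begin{equation}\label{quasi}
\|(H_0-E(h))\chi u_h\|=\|[H,\chi]u_h\|\le e^{-S(0.2)/h}.
\end{equation}
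Applying $\Pi_+$ in \eqref{quasi} shows that $E(h)$ is exponentially close to the spectrum of $H_0|_{\operatorname{ran}\Pi_+}$. Its distance to the spectrum of $H_0|_{\operatorname{ran}\Pi}$ is therefore at least $m^{-6}/2$. Applying $\Pi$ in \eqref{quasi} now gives \eqref{low}.
\end{proof}

\subsection{Decay near the poles}
Let $h=h_m$. We prove an Agmon estimate whose weight depends on the Fourier mode. We work on the northern cap $\{t\ge0.1\}$; the southern cap is treated in the same way. The function $F=e^{\sigma/h}u_h$ solves
\begin{equation}\label{Feq}
(-h^2\Delta+V_0)F=-2(\partial_t\sigma)(h\partial_t+\sqrt t)F-2f^{-2}(\partial_\theta\sigma)\,h\partial_\theta F-ZF .
\end{equation}
Here $Z=\eta^2\zeta f^{-2}B-|\nabla\sigma|^2+h\Delta\sigma-E(h)$ is a trigonometric polynomial in $\theta$ of degree at most $2$, with coefficients $O(\eta^2)$.

Put $R=\frac14\log(1/\eta)$, and let $\ell(r)$ be the function $\frac12\log(r/\eta^{3/2})$ truncated to take values in $[0,R]$. Thus $\ell=0$ for $r\le\eta^{3/2}$ and $\ell=R$ for $r\ge\eta$. Let $\mathcal W$ be the operator that multiplies the $k$-th Fourier mode in $\theta$ by $e^{\Psi_k/h}$, where
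\[
\Psi_k=(1-\eta)\,S\big(\min(t,\tfrac12-\eta)\big)+h\big(Rm-\ell\min(|k|,m)\big).
\]
Then
\begin{equation}\label{weights}
\|\mathcal We^{\pm i\theta}\mathcal W^{-1}\|\le\eta^{-1/4},\qquad
|\nabla\Psi_k|^2\le V_0-\frac\eta{10}+\frac{h^2k^2}{4f^2}.
\end{equation}
The first bound holds because $|\Psi_{k+1}-\Psi_k|\le hR$. For the second, note that $|\nabla\Psi_k|=(1-\eta)\sqrt t$ when $r>\eta$, and $|\nabla\Psi_k|\le h|k|/(2r)$ when $r<\eta$.

Fix a cutoff $\chi_1(t)$ equal to $0$ for $t\le0.1$ and to $1$ for $t\ge0.15$. Put
\[
G=\chi_1\mathcal WF,\qquad I=\|\mathcal WF\|_{L^2(\{0.1<t<0.15\})}.
\]
Apply $\chi_1\mathcal W$ to \eqref{Feq}, pair with $G$ and take real parts. On the left we use, for each mode $F_k$ and with $\omega=\chi_1e^{\Psi_k/h}$, the identity
\[
\Re\langle-h^2\Delta F_k,\omega^2F_k\rangle=\|h\nabla(\omega F_k)\|^2-\|F_k\,h\nabla\omega\|^2 .
\]
By the second bound in \eqref{weights}, the left side is at least
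\[
\tfrac34\|h\nabla G\|^2+\tfrac\eta{10}\|G\|^2-CI^2 .
\]
On the support of $\partial_t\sigma$ we have $\mathcal W(h\partial_t+\sqrt t)F=(h\partial_t+\eta\sqrt t)G$. By the first bound in \eqref{weights}, the right side is therefore at most
\[
C\eta^{3/4}\big(\|h\nabla G\|+\eta\|G\|\big)\|G\|+C\eta^{3/2}\|G\|^2\le\tfrac14\|h\nabla G\|^2+C'\eta^{3/2}\|G\|^2 .
\]
For small $\eta$ it follows that $\|G\|_{H^1_h}\le C_\eta I$.

It remains to estimate $I$. On the strip $\{0.1<t<0.15\}$ we have $\ell=R$ and $F=e^{5\cos\theta/\hbar}u_h$. The modes $|k|>m$ have $\Psi_k\le S(t)$, so they contribute at most $e^{C\eta/h}$ by \eqref{agmon} and \eqref{rates}. The modes $|k|\le m$ of $F$ coincide with those of $e^{5\cos\theta/\hbar}\Pi u_h$, by the definition of $\Pi$. By \eqref{low} they contribute at most
\[
2m^6\exp\big(\big(S(0.15)-S(0.2)+(R+5)\eta\big)/h\big)\le1 .
\]
Consequently $\|G\|_{H^1_h}\le e^{C\eta/h}$.

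On $D$ we have $F=u_h$. There $\Psi_k$ is a constant independent of $k$, and it is at least $S(\frac12)+(R-C)\eta$ because $hm=\eta-h/2$. Hence
\[
\|u_h\|_{H^1_h(D)}\le\exp\big(-\big(S(\tfrac12)+(R-C)\eta\big)/h\big).
\]
By \eqref{rates}, however, $\tau_0d_E\le S(\frac12)+C\eta$ on $A(\delta_1,\delta_2)\subset D$. The constants $C$ do not depend on $\eta$, whereas $R\to\infty$ as $\eta\to0$. Fixing $\eta$ small enough, we obtain the following.

\begin{theo}\label{thm2}
There are a smooth metric and a smooth potential on $S^2$, a regular value $E$, a Fermi collar $U_E(r_0)$ with $r_0<\inj(S^2,g)/2$, and eigenfunctions $u_h$ with $E(h)\to E$, with these properties. The control and monotonicity assumptions hold, but for some $0<\delta_1<\delta_2<r_0$ and $\eta>0$,
\[
\|e^{\tau_0d_E/h}u_h\|_{H^1_h(A(\delta_1,\delta_2))}\le e^{-\eta/h}
\]
along a sequence $h\to0^+$. In particular, \eqref{reverse} fails for $\tau=\tau_0$.
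\end{theo}

\begin{rem}
Since $\tau_0\ge1$, the example also shows that the smoothness of $d_E$ cannot be dropped from Theorem \ref{thm1}(a).
\end{rem}

\begin{thebibliography}{MW}

\bibitem[CT]{CT} Y. Canzani and J. A. Toth, \emph{Lower bounds for eigenfunction restrictions in lacunary regions}, arXiv:2207.05607.

\bibitem[CV]{CV} F. Cardoso and G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e 3 (2002), 673--691.

\bibitem[Da]{Da} K. Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. 24 (2014), 740--747; arXiv:1309.1112.

\bibitem[GT]{GT} J. Galkowski and J. A. Toth, \emph{Lower bounds for Steklov eigenfunctions}, arXiv:2112.11415.

\bibitem[Hel]{Hel} B. Helffer, \emph{Semi-classical analysis for the Schr\"odinger operator and applications}, Lecture Notes in Math. 1336, Springer, 1988.

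\bibitem[HV]{HV} A. D. Hemery and A. P. Veselov, \emph{Whittaker--Hill equation and semifinite-gap Schr\"odinger operators}, arXiv:0906.1697.

\bibitem[Kl]{Kl} W. Klingenberg, \emph{Contributions to Riemannian geometry in the large}, Ann. of Math. 69 (1959), 654--666.

\bibitem[LL]{LL} C. Laurent and M. L\'eautaud, \emph{Uniform observation of semiclassical Schr\"odinger eigenfunctions on an interval}, Tunisian J. Math. 5 (2023), 125--170.

\bibitem[MW]{MW} W. Magnus and S. Winkler, \emph{Hill's equation}, Interscience, 1966.

\bibitem[Re]{Re} F. Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. 46 (1940), 635--636.

\bibitem[Se]{Se} H. Seifert, \emph{Periodische Bewegungen mechanischer Systeme}, Math. Z. 51 (1948), 197--216.

\bibitem[TW]{TW} J. A. Toth and X. Wu, \emph{Reverse Agmon estimates in forbidden regions}, arXiv:1804.06380. All citations refer to this version.

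\bibitem[Wh]{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.

\bibitem[Wu]{Wu} X. Wu, \emph{Improved lower bound for analytic Schr\"odinger eigenfunctions in forbidden regions}, arXiv:2108.08519.

\end{thebibliography}

\end{document}
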